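\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{High-Rate MSR Codes with All-Node Repair and a Sub-Packetization Level of Optimal Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coupled-layer minimum storage regenerating (MSR) code has parameters $n=qt$, $k=q(t-1)$, $d=n-1$ and sub-packetization level $\alpha=q^t$. We show that for fixed $t$ and growing $q$, the least $\alpha$ attainable by a linear MSR code with these parameters is $q^{t-1+o(1)}$.

More generally, let $r=d-k+1$ and $m=\lceil (k-1)/r\rceil$. We prove that all-node-repair MSR codes with $\alpha=\binom{mr}{m}$ exist for every $(n,k,d)$. This value was proposed by Duursma and Wang, and had been established for all $r$ only when $m\le3$. Conversely, we show that every linear MSR code has $\alpha\ge r^{m/2}$, which improves the Alrabiah--Guruswami bound for every $r$. We also show that $k\le(1+o(1))\,r\log_r\alpha$ as $r\to\infty$, uniformly in $k$. This is the asymptotic form of the conjecture $k\le(r+1)\log_r\alpha+O(1)$.
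\end{abstract}

\section{Introduction}

An $((n,k,d),(\alpha,\beta))$ regenerating code~\cite{Dim} spreads a file over $n$ nodes, each holding $\alpha$ symbols of a finite field $\F=\F_Q$. Any $k$ nodes determine the file. A failed node is rebuilt exactly from any $d$ helper nodes, each of which sends $\beta$ symbols. The code is an MSR code if the file size is $k\alpha$ and
\[
\alpha=r\beta,\qquad r=d-k+1 .
\]
One speaks of \emph{all-node repair} if every node can be rebuilt in this way, and of \emph{systematic repair} if this is required of only $k$ designated nodes. All codes and repair schemes in this paper are linear. Our subject is the least possible value of the \emph{sub-packetization level} $\alpha$. We assume $k,r\ge2$ and write
\[
k-1=(m-1)r+b,\qquad 1\le b\le r,\qquad\text{so that } m=\lceil (k-1)/r\rceil .
\]

\subsection{Literature and Our Contribution}

The coupled-layer code of Sasidharan, Vajha and Kumar~\cite{SVK} and the code of Ye and Barg~\cite{YB} attain $\alpha=r^{\lceil n/r\rceil}$ for $d=n-1$. Wang, Tamo and Bruck~\cite{WTB} obtain $r^{\lceil k/(r+1)\rceil}$ with systematic repair. Li, Wang, Hu and Ye~\cite{LWHY} obtain $r^{\lceil n/(r+1)\rceil}$ with all-node repair, for every $d$.

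A second line of work starts from the product-matrix code~\cite{RSK}, which covers $m=1$. Duursma and Wang~\cite{DW} proposed a multilinear extension with $\alpha=\binom{mr}{m}$. Its repair property depends on the nonvanishing of a determinant, which they checked by computer for $\alpha\le10011$. Recently, Wang et al.~\cite{Wang26} proved that such codes exist for $m=2,3$ and all $r$, and for $m=4,5$ when $r=2$.

Lower bounds of the order $r^{k/r}$ are known for optimal-access codes, in which helpers forward stored symbols without combining them~\cite{TWB,BVK}. For general codes, the bound of~\cite{GTC} was improved by Alrabiah and Guruswami~\cite{AG} to
\begin{equation}\label{eq:AG}
\alpha\ \ge\ \Big(\frac{r^2}{r^2-r+1}\Big)^{(k-1)/2},
\end{equation}
the best general bound known to us. When $k/r$ is fixed, the right side stays bounded as $r$ grows. It is conjectured in~\cite{AG} that $k\le(r+1)\log_r\alpha+O(1)$; see~\cite{Ihr} for the case $r=2$, $\alpha=4$.

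Our main result improves both sides.

\begin{thm}\label{thm:main}
Let $2\le k<d<n$.
\begin{enumerate}
\item[(a)] Over every field of size $Q\ge(n+r)^{m+1+n-d}$, there is an all-node-repair MSR code with $\alpha=\binom{mr}{m}$.
\item[(b)] Every systematic-repair MSR code, over any field, has $\alpha\ge r^{m/2}$.
\item[(c)] If $r\ge3$, every such code also has
\[
\alpha\ \ge\ b\,r^{(1-\epsilon_r)(m-1)},\qquad \epsilon_r=11\sqrt{\frac{\ln\ln r}{\ln r}} .
\]
\end{enumerate}
\end{thm}

For the parameters $(qt,\,q(t-1),\,qt-1)$ of~\cite{SVK} with $q\ge3$, we have $r=q$, $m=t-1$ and $b=q-1$. The least sub-packetization level $\alpha^*$ therefore satisfies
\[
(q-1)\,q^{(1-\epsilon_q)(t-2)}\ \le\ \alpha^*\ \le\ \binom{(t-1)q}{t-1}\ <\ (eq)^{t-1},
\]
for either kind of repair. Thus $\log_q\alpha^*=(1+o(1))(t-1)$ as $q\to\infty$, uniformly in $t$. For $t\ge5$ and $q\ge e^{t-1}$, the best earlier value with all-node repair was $q^t$.

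Part (b) is stronger than \eqref{eq:AG} for every $r\ge2$, since $r^{1/r}>r^2/(r^2-r+1)$. Since $\log_r b\ge(b-1)/r$, part (c) gives $(1-\epsilon_r)(k-2)\le r\log_r\alpha$. This is the conjectured inequality up to a factor that tends to $1$ as $r$ grows.

The exact conjecture remains open. The quantity $\epsilon_r$ falls below $1$ only for extremely large $r$, so (b) is the useful bound at practical parameters. Unlike the code of~\cite{SVK}, the codes in (a) use a larger field, have coefficients that are not given in closed form, and require helpers to compute linear combinations.

Sections~\ref{sec:code} and~\ref{sec:repair} prove (a), and Sections~\ref{sec:notation}--\ref{sec:sharp} prove (b) and (c). Section~\ref{sec:smallb} shows that for systematic repair, (c) is tight apart from $\epsilon_r$ for every $b$ and every $m\ge2$.

\section{Description of the MSR Code}\label{sec:code}

\subsection{Code Parameters}

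It suffices to treat the parameters
\[
k=mr+1,\qquad d=(m+1)r,\qquad n>d,\qquad Q\ge n^{m+1}\binom nd .
\]
The general case follows by shortening. One increases each of $n,k,d$ by $r-b$, sets $r-b$ nodes of the resulting code to zero, and deletes them.

\subsection{Contents of the Nodes}

Let $X=\F^{m+1}$ and $Y=\F^k$. Node $i$ is assigned a vector $x_i\in X$, a scalar $a_i\in\F$, and the vector $y_i=(1,a_i,\dots,a_i^{k-1})\in Y$. We require that
\begin{equation}\label{eq:general}
\text{the $a_i$ are distinct, and any $m+1$ of the $x_i$ are linearly independent.}
\end{equation}
A file is a linear functional $\phi$ on $X\otimes\Lambda^{m+1}Y$, where $\Lambda^{j}$ denotes the $j$th exterior power. Node $i$ stores the restriction of $\phi$ to
\[
x_i\otimes(y_i\wedge\Lambda^mY).
\]
Hence $\alpha=\binom{k-1}{m}=\binom{mr}{m}$, and the file size is $(m+1)\binom{k}{m+1}=k\alpha$.

\subsection{Data Collection}

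The vectors $y_i$ of any $k$ nodes form a basis of $Y$. The products $y_J=\bigwedge_{j\in J}y_j$, taken over the $(m+1)$-subsets $J$ of these nodes, then form a basis of $\Lambda^{m+1}Y$. Each node $j\in J$ knows $\phi(x_j\otimes y_J)$, and the $x_j$ with $j\in J$ form a basis of $X$. The $k$ nodes therefore determine $\phi$.

\subsection{Relation to an Earlier Construction}

This layout, together with the helper messages below, is the exterior-power form of the proposal of Duursma and Wang~\cite{DW}. What is new is the proof that repair succeeds for all $m$ and $r$, in every characteristic. We make no claim about the symmetric-power determinant studied in~\cite{DW,Wang26}, which leads to the same code parameters.

\section{Verifying the Repair Property}\label{sec:repair}

\subsection{Reduction to a Spanning Condition}

Let node $i$ fail, and let $D$ be the set of $d$ helpers. Helper $h$ sends the restriction of $\phi$ to $x_h\otimes(y_i\wedge y_h\wedge\Lambda^{m-1}Y)$. This amounts to $\binom{k-2}{m-1}=\alpha/r$ symbols.

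Put $\bar Y=Y/\langle y_i\rangle$. Multiplication by $y_i$ identifies $\Lambda^m\bar Y$ with $y_i\wedge\Lambda^mY$. Repair therefore succeeds if
\begin{equation}\label{eq:span}
\sum_{h\in D}x_h\otimes(\bar y_h\wedge\Lambda^{m-1}\bar Y)=X\otimes\Lambda^m\bar Y .
\end{equation}

The dual of a Reed--Solomon code is a generalized Reed--Solomon code. Hence the linear relations among the $k+r$ vectors $y_h$, $h\in D\cup\{i\}$, are the vectors $(v_hf(a_h))_h$ with $\deg f<r$, for certain nonzero constants $v_h$. Let $(e_h)$ be the standard basis of $\F^D$, and let $R\subseteq\F^D$ be spanned by the vectors $(a_h^u)_{h\in D}$, $0\le u<r$. Then $e_h\mapsto v_h\bar y_h$ identifies $\F^D/R$ with $\bar Y$, and \eqref{eq:span} becomes
\begin{equation}\label{eq:span2}
\sum_{h\in D}x_h\otimes(e_h\wedge\Lambda^{m-1}\F^D)\ +\ X\otimes(R\wedge\Lambda^{m-1}\F^D)\ =\ X\otimes\Lambda^m\F^D .
\end{equation}
Condition \eqref{eq:span2} makes sense even when some of the $a_h$ coincide.

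\subsection{A Solution from an Elliptic Curve}

The \emph{slope} of a vector bundle on a curve is its degree divided by its rank. A bundle is \emph{semistable} if no subbundle has larger slope, and \emph{stable} if every nonzero proper subbundle has smaller slope. We use the following known result.

\medskip\noindent\emph{Fact.} On an elliptic curve over an algebraically closed field, a tensor product of semistable bundles is semistable.
\medskip

In characteristic zero this follows from Atiyah's classification~\cite{Ati}. In positive characteristic, semistability on an elliptic curve is preserved by Frobenius pullback~\cite{MR}, and tensor products of bundles whose Frobenius pullbacks are all semistable are semistable~\cite{RR}. It follows that an exterior power of a semistable bundle is semistable, since it is a quotient of a tensor power of the same slope.

\begin{lem}\label{lem:elliptic}
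Over the algebraic closure $\bar\F$, condition \eqref{eq:span2} holds for some choice of $(a_h,x_h)_{h\in D}$.
\end{lem}

\begin{proof}
Split $D$ into $r$ blocks of size $m+1$. Let $a_h$ be constant on each block, with different values on different blocks. Then $R$ is spanned by the indicator vectors of the blocks. Put
\[
Z=\bar\F^D/R,\qquad V=\Lambda^mZ,\qquad V_h=\bar e_h\wedge\Lambda^{m-1}Z .
\]
We have $\dim V=\alpha$ and $\dim V_h=\alpha/r$. We must choose the $x_h$ so that the map
\begin{equation}\label{eq:map}
\bigoplus_{h\in D}V_h\longrightarrow X\otimes V,\qquad (\omega_h)\longmapsto\sum_h x_h\otimes\omega_h,
\end{equation}
is onto. Both sides have dimension $(m+1)\alpha$, so it suffices to make it injective.

Take distinct points $p_h$, $h\in D$, on an elliptic curve over $\bar\F$. For each block $B$, define
\[
\mathcal F_B=\Big(\bigoplus_{h\in B}\cO(p_h)\Big)\Big/\cO ,
\]
where $\cO$ is embedded diagonally. The diagonal section vanishes nowhere, so $\mathcal F_B$ is a bundle of rank $m$ and degree $m+1$.

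We claim that $\mathcal F_B$ is semistable. Otherwise it has a stable quotient bundle $\mathcal Q$ of slope less than $1+1/m$. Since $\mathcal Q$ has rank at most $m$, its slope is at most $1$. One of the induced maps $\cO(p_h)\to\mathcal Q$ is nonzero, and stability forces it to be an isomorphism. The other induced maps vanish, because the line bundles $\cO(p_h)$ have equal degree and are pairwise non-isomorphic. The diagonal section then has nonzero image in $\mathcal Q$, a contradiction.

Thus $\mathcal G=\bigoplus_B\mathcal F_B$ is semistable of slope $(m+1)/m$. By the Fact, $\mathcal E=\Lambda^m\mathcal G$ is semistable of slope $m+1$. A line bundle of degree $m+1$ with a nonzero map to $\mathcal E$ is one of the finitely many Jordan--H\"older factors of $\mathcal E$. There are infinitely many line bundles of this degree, so one of them, $\mathcal L$, has $H^0(\mathcal E\otimes\mathcal L^{-1})=0$.

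By construction, $\mathcal G$ is the sheaf of $Z$-valued functions with at most a simple pole at each $p_h$, with leading coefficient in $\langle\bar e_h\rangle$, and no other poles. Consequently $\mathcal E$ is the sheaf of $V$-valued functions with at most a simple pole at each $p_h$, with leading coefficient in $V_h$. Taking polar parts gives an exact sequence
\[
0\longrightarrow\mathcal L^{-1}\otimes V\longrightarrow\mathcal L^{-1}\otimes\mathcal E\longrightarrow\bigoplus_h V_h\longrightarrow0,
\]
in which $V_h$ is supported at $p_h$. The middle term has no nonzero global section, so the connecting map $\bigoplus_hV_h\to H^1(\mathcal L^{-1})\otimes V$ is injective. By Riemann--Roch, $H^1(\mathcal L^{-1})$ has dimension $m+1$, and we identify it with $X$. The connecting map is then \eqref{eq:map}, where $x_h$ is the class of a simple polar part at $p_h$.
\end{proof}

\subsection{Field Size}

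Condition \eqref{eq:span2} says that a certain matrix with $(m+1)\binom dm$ rows has full row rank. Its entries are polynomials of degree at most $r$ in the $a_h$ and the coordinates of the $x_h$. By Lemma~\ref{lem:elliptic}, some maximal minor is a nonzero polynomial over $\F$, of degree at most $d\binom dm$. Multiply these minors over all $D$, together with the polynomials expressing \eqref{eq:general}. The product is nonzero and has degree at most
\[
d\binom dm\binom nd+(m+1)\binom n{m+1}+\binom n2\ <\ n^{m+1}\binom nd\ \le\ Q .
\]
It is therefore nonzero at some point with coordinates in $\F$. This proves Theorem~\ref{thm:main}(a).

\section{Notation to Handle the Lower Bounds}\label{sec:notation}

\subsection{Subspace Families}

We write $[N]=\{1,\dots,N\}$.

\begin{defn}
A \emph{family} of size $N$ in an $\alpha$-dimensional space $V$ consists of subspaces $H_i$ of dimension $\alpha/r$ and linear maps $\Phi_{i,0}=I,\Phi_{i,1},\dots,\Phi_{i,r-1}$ of $V$, for $i\in[N]$, such that
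\[
\bigoplus_{a=0}^{r-1}\Phi_{i,a}H_i=V,\qquad \Phi_{i,a}H_j\subseteq H_j\quad(j\ne i).
\]
\end{defn}

The following reduction is from~\cite{TWB}; see also~\cite{AG}. We include its proof.

\begin{lem}
A systematic-repair MSR code yields a family of size $k-1$ in $\F^\alpha$.
\end{lem}

\begin{proof}
Keep the $k$ systematic nodes, with contents $c_1,\dots,c_k$, and $r$ parity nodes, with contents $\sum_jC_{a,j}c_j$ for $0\le a<r$. Data collection makes every $C_{a,j}$ invertible. By changing bases at the nodes, we may assume $C_{a,k}=C_{0,j}=I$.

Let parity node $a$ apply the $\beta\times\alpha$ matrix $S_a$ when node $i<k$ is repaired. Setting the other systematic nodes to zero shows that $c_i\mapsto(S_aC_{a,i}c_i)_a$ is injective, and hence bijective. If a systematic node $j\ne i$ sends zero when it holds $c_j$, then $S_aC_{a,j}c_j=0$ for all $a$. Otherwise a nonzero $c_i$ could be chosen to make every message zero. So the row space of $S_aC_{a,j}$, which has dimension $\beta$, equals that of the matrix applied by node $j$. In particular, it does not depend on $a$.

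For $j=k$, this says that the $S_a$ have a common row space $H_i$. For $j\ne i,k$, it says that $H_iC_{a,j}=H_i$. Take $\Phi_{i,a}$ to be right multiplication by $C_{a,i}$.
\end{proof}

Until Section~\ref{sec:smallb}, we fix such a family, with $N=k-1$.

\subsection{Cost of a Subspace}

For $T\subseteq[N]$, let $A_T$ be the space of linear maps $\psi:V\to V$ with $\psi H_i\subseteq H_i$ for all $i\notin T$. It contains $I$. The proof of \eqref{eq:AG} in~\cite{AG} tracks $\dim A_T$. We track a finer quantity. For a subspace $W\subseteq V$ and a real number $\nu>0$, define
\[
F_T(W,\nu)=\min_{\cY\subseteq A_T}\big[\dim(A_T/\cY)+\nu\dim(\cY W)\big].
\]
Here $\cY$ runs over subspaces, and $\cY W$ is the span of all $\psi v$ with $\psi\in\cY$, $v\in W$. We abbreviate $T\cup\{i\}$ and $T\setminus\{i\}$ to $T+i$ and $T-i$.

\begin{lem}\label{lem:growth}
For $i\notin T$ and $\nu,\nu'>0$,
\[
F_{T+i}(W,\nu+\nu')\ \ge\ F_T(W,\nu)+(r-1)F_T(W\cap H_i,\nu').
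\]
\end{lem}

\begin{proof}
Let $\cY\subseteq A_{T+i}$ attain the left side, and put $U=\cY W$. For $0\le a<r$, set
\[
B_a=\sum_{u\le a}\Phi_{i,u}A_T\subseteq A_{T+i},\qquad J_a=\bigoplus_{u\le a}\Phi_{i,u}H_i,\qquad
\cY_a=\{\psi\in A_T:\Phi_{i,a}\psi\in\cY+B_{a-1}\},
\]
with $B_{-1}=0$. Then $A_T/\cY_a\cong(\cY+B_a)/(\cY+B_{a-1})$, so
\[
\sum_{a=0}^{r-1}\dim(A_T/\cY_a)\le\dim(A_{T+i}/\cY).
\]
Clearly $\cY_0W\subseteq U$. Now let $a\ge1$, $\psi\in\cY_a$ and $v\in W\cap H_i$. Write $\Phi_{i,a}\psi=\eta+\chi$ with $\eta\in\cY$ and $\chi\in B_{a-1}$. Since $\psi v\in H_i$ and $\chi v\in J_{a-1}$, we have $\eta v\in U\cap J_a$. Thus the injection $H_i\to J_a/J_{a-1}$ induced by $\Phi_{i,a}$ sends $\cY_a(W\cap H_i)$ into the image of $U\cap J_a$. It follows that
\[
\sum_{a=1}^{r-1}\dim\cY_a(W\cap H_i)\le\sum_{a=1}^{r-1}\big[\dim(U\cap J_a)-\dim(U\cap J_{a-1})\big]\le\dim U .
\]
Use $\cY_0$ to bound $F_T(W,\nu)$, use each of $\cY_1,\dots,\cY_{r-1}$ to bound $F_T(W\cap H_i,\nu')$, and add.
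\end{proof}

\subsection{Chains and Lifts}

A \emph{chain} in a space $E$ is a decreasing sequence of subspaces $(E^u)_{u\in\mathbb Z}$ with $E^u=E$ for $u\le0$ and $E^u=0$ for large $u$. It is \emph{trivial} if $E^1=0$. Its \emph{lift} along a subspace $H\subseteq E$ is the chain
\[
\tilde E^u=E^u+(E^{u-1}\cap H).
\]
We have
\begin{equation}\label{eq:lift}
\dim\tilde E^u-\dim E^u=\dim(E^{u-1}\cap H)-\dim(E^u\cap H),
\end{equation}
so a lift increases $\sum_{u\ge1}\dim E^u$ by exactly $\dim H$.

\section{A Lower Bound for Every $r$}

For $\nu>\alpha^2$, the cost $F_T(W,\nu)$ equals the codimension $f_T(W)$ of $\{\psi\in A_T:\psi W=0\}$ in $A_T$. The function $f_T$ is submodular:
\[
f_T(W+W')+f_T(W\cap W')\le f_T(W)+f_T(W').
\]
Indeed, the annihilator of $W+W'$ is the intersection of the two annihilators, and that of $W\cap W'$ contains their sum.

Let $(V^u)$ be a chain in $V$, and lift it along $H_i$, where $i\notin T$. Submodularity and Lemma~\ref{lem:growth} give
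\begin{align*}
\sum_{u\in\mathbb Z}r^uf_T(\tilde V^u)
&\le\sum_u r^u\big[f_T(V^u)+f_T(V^{u-1}\cap H_i)-f_T(V^u\cap H_i)\big]\\
&=\sum_u r^u\big[f_T(V^u)+(r-1)f_T(V^u\cap H_i)\big]\ \le\ \sum_u r^uf_{T+i}(V^u).
\end{align*}
Start with the trivial chain and $T=[N]$, for which the sum is $\alpha^2\sum_{u\le0}r^u$. Remove the indices from $T$ one at a time, lifting along $H_i$ when $i$ is removed. The sum never increases.

The final chain has $\sum_{u\ge1}\dim V^u=N\alpha/r>(m-1)\alpha$, so $V^m\ne0$. Since $I\in A_\emptyset$, we have $f_\emptyset(V^u)\ge1$ for all $u\le m$. The final sum is thus at least $r^m\sum_{u\le0}r^u$. Hence $\alpha^2\ge r^m$, which proves Theorem~\ref{thm:main}(b).

\section{Random Deletion Approach to the Optimal Exponent}\label{sec:sharp}

We delete a few of the $H_i$ at random and ask whether the rest still cover a certain subspace $W$ well. A counting argument shows that failure is rare. On the other hand, the cost of $W$ grows geometrically until failure occurs, so failure cannot be too rare. Comparing the two estimates will prove (c).

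Write $\mu=m-1$, so that $N=\mu r+b$. Let $T_\tau$ consist of the first $\tau$ elements of a uniformly random ordering of $[N]$.

\subsection{Good and Bad Sets}

Choose a nonzero subspace $W\subseteq V$ that maximizes $\sum_i\dim(W\cap H_i)/\dim W$, and let $s$ be the maximum. Comparison with $V$ gives $s\ge\mu+b/r$. Put $w=\dim W$ and $W_i=W\cap H_i$. For a subspace $K\subseteq W$, let $\codim K=w-\dim K$ and
\[
\delta_i(K)=\dim W_i-\dim(W_i\cap K),\qquad \wt_T(K)=\sum_{i\notin T}\delta_i(K).
\]
The choice of $W$ implies that
\begin{equation}\label{eq:semi}
\wt_\emptyset(K)\ge s\codim K\qquad\text{for all }K\subseteq W .
\end{equation}

Fix an integer $j$ with $0\le j\le\mu$. Call $T$ \emph{good} if $\wt_T(K)>j\codim K$ for all $K\subsetneq W$, and \emph{bad} otherwise. The empty set is good, $[N]$ is bad, and supersets of bad sets are bad. Let $p_\tau$ be the probability that $T_\tau$ is bad.

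Put $x=\max\{1,j\}$. Every good $T$ satisfies
\begin{equation}\label{eq:cover}
\wt_T(K)\ge x\codim K\qquad\text{for all }K\subseteq W .
\end{equation}
For $j\ge1$ this is immediate. For $j=0$, goodness says that the $W_i$ with $i\notin T$ span $W$, which gives \eqref{eq:cover} with $x=1$.

\subsection{Bad Sets Are Rare}

\begin{lem}\label{lem:rare}
For $1\le\tau\le N$, we have $\displaystyle p_\tau\le w\,\frac rb\,4^\mu\Big(\frac{\tau}{N-\tau+1}\Big)^{\mu+1-j}$.
\end{lem}

\begin{proof}
For an integer $u\ge0$, the function $g(K)=\wt_T(K)-u\codim K$ is submodular. Its minimizers are therefore closed under intersection. Let $K_u(T)$ be the smallest minimizer, and let $c_u(T)$ be its codimension. (These subspaces are members of a Harder--Narasimhan filtration.) Since $g(W)=0$,
\begin{equation}\label{eq:low}
\wt_T(K_u(T))\le u\,c_u(T).
\end{equation}
Moreover, $T$ is bad exactly when $c_j(T)\ge1$.

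We claim that $K_{u+1}(T-i)\subseteq K_u(T)$ for $i\in T$. Call these spaces $K'$ and $K$ respectively. The space $K'$ is the smallest minimizer of $g+g'$, where $g'(\cdot)=-\codim(W_i+\cdot)$ is nondecreasing. Submodularity and the minimality of $g(K)$ give $g(K\cap K')\le g(K')$. Hence $K\cap K'$ also minimizes $g+g'$, which proves the claim.

By \eqref{eq:semi}, \eqref{eq:low} and the claim,
\[
(s-u)\,c_u(T)\le\sum_{i\in T}\delta_i(K_u(T))\le\sum_{i\in T}\delta_i(K_{u+1}(T-i)).
\]
Sum over all $T$ of size $\tau$. The right side becomes $\sum_{|T'|=\tau-1}\wt_{T'}(K_{u+1}(T'))$, to which \eqref{eq:low} applies. Dividing by $\binom N\tau$ gives, for $u\le\mu$,
\[
\EE\,c_u(T_\tau)\le\frac{u+1}{s-u}\cdot\frac{\tau}{N-\tau+1}\ \EE\,c_{u+1}(T_{\tau-1}).
\]
Iterate from $u=j$ to $u=\mu$, and use $c_{\mu+1}\le w$. If the iteration reaches the empty set earlier, the resulting bound is zero, because $c_u(\emptyset)=0$ for $u\le\mu$. The lemma now follows from
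\[
\prod_{u=j}^{\mu}\frac{u+1}{s-u}\le\frac rb\,(\mu+1)\binom{\mu}{j}\le\frac rb\,4^\mu. \qedhere
\]
\end{proof}

\subsection{A Covering Inequality}

The next lemma is a form of the tensor product theorem for filtered vector spaces of Faltings and Totaro (see~\cite{Tot}). We prove it directly, with an exponential potential of the kind used for matrix Chernoff bounds~\cite{AW}.

\begin{lem}\label{lem:cover}
If $T$ is good, then $\sum_{i\notin T}F_T(W_i,\nu)\ge x\,F_T(W,\nu)$ for every $\nu>0$.
\end{lem}

\begin{proof}
Let $S=[N]\setminus T$. For $i\in S$, let $\cY_i$ attain $F_T(W_i,\nu)$, and put $U_i=\cY_iW_i$. Start with trivial chains $(A^u)$, $(W^u)$, $(V^u)$ in $A_T$, $W$, $V$. In each of $\ell$ independent rounds, draw $i\in S$ uniformly and lift the three chains along $\cY_i$, $W_i$, $U_i$ respectively.

After $\ell$ rounds,
\begin{equation}\label{eq:compat}
A^uW^v\subseteq V^{u+v-\ell}\qquad\text{for all }u,v .
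\end{equation}
This is clear for $\ell=0$. In the next round, $A^u\tilde W^v$ and $(A^{u-1}\cap\cY_i)W^v$ lie in $V^{u+v-\ell-1}$, while $(A^{u-1}\cap\cY_i)(W^{v-1}\cap W_i)$ lies in $V^{u+v-\ell-2}\cap U_i$. All three lie in $\tilde V^{u+v-\ell-1}$, as required.

Let $M$ be the largest index with $W^M=W$ after $\ell$ rounds, so that $0\le M\le\ell$. By \eqref{eq:compat}, $A^{\ell-M+v}W\subseteq V^v$ for $1\le v\le M$. Each of these $M$ inclusions bounds $F_T(W,\nu)$. If $i_1,\dots,i_\ell$ are the indices drawn, then \eqref{eq:lift} gives
\begin{equation}\label{eq:M}
M\,F_T(W,\nu)\le\sum_{u=1}^{\ell}\dim(A_T/A^u)+\nu\sum_{v\ge1}\dim V^v=\sum_{u=1}^{\ell}F_T(W_{i_u},\nu).
\end{equation}

It remains to estimate $M$. Fix $0<z<1$, and let $P=\sum_{v\ge1}z^v\codim W^v$. By \eqref{eq:lift}, a lift along $W_i$ lowers $P$ by
\[
\sum_{v\ge1}z^v\big[\delta_i(W^v)-\delta_i(W^{v-1})\big]=(1-z)\sum_{v\ge1}z^v\delta_i(W^v).
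\]
By \eqref{eq:cover}, the mean of this over $i\in S$ is at least $(1-z)xP/|S|$. At the end, $P\ge z^{M+1}$, so Jensen's inequality gives
\[
z^{\EE M+1}\le\EE P\le\frac{wz}{1-z}\exp\Big(-\frac{(1-z)x\ell}{|S|}\Big).
\]
Letting $\ell\to\infty$ and then $z\to1$ shows that $\liminf_\ell\EE M/\ell\ge x/|S|$. Now take expectations in \eqref{eq:M} and divide by $\ell$.
\end{proof}

\subsection{Bad Sets Cannot Be Too Rare}

\begin{lem}\label{lem:common}
Let $0<\theta\le\frac12$ and $0<\rho\le(r-1)x/N$, and put $\gamma=(1+\rho^{1/\theta})^\theta$. If $\tau\le N$ and $\gamma^\tau\ge2\alpha$, then $p_\tau\ge w/(2\alpha^{1+2\theta})$.
\end{lem}

\begin{proof}
We average the cost over $\nu$, as in the $K$-method of real interpolation:
\[
G_T=\theta(1-\theta)\int_0^\infty F_T(W,\nu)\,\nu^{\theta-2}\,d\nu .
\]
The same integral applied to $\min\{c,\nu c'\}$ equals $c^\theta (c')^{1-\theta}$. Since $I\in A_T$, we have $F_T(W,\nu)\ge\min\{1,\nu w\}$. Taking $\cY$ to be the annihilator of $W$, or all of $A_T$, gives $F_T(W,\nu)\le\min\{w\alpha,\nu\alpha\}$. Hence
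\[
w^{1-\theta}\le G_T\le w^\theta\alpha .
\]

Let $T$ be good, let $i\notin T$ be uniform, and let $0<\lambda<1$. Lemmas~\ref{lem:growth} and~\ref{lem:cover} give
\[
\EE_i\,F_{T+i}(W,\nu)\ge F_T(W,(1-\lambda)\nu)+\rho\,F_T(W,\lambda\nu).
\]
On integrating and choosing $\lambda=\rho^{1/\theta}/(1+\rho^{1/\theta})$, we obtain
\[
\EE_i\,G_{T+i}\ge\big[(1-\lambda)^{1-\theta}+\rho\lambda^{1-\theta}\big]G_T=\gamma\,G_T .
\]
Let $g_u=\EE[G_{T_u}\mathbf 1\{T_u\text{ is good}\}]$. Then $\gamma g_u\le g_{u+1}+w^\theta\alpha\,(p_{u+1}-p_u)$. Iterating gives
\[
w^{1-\theta}\le g_0\le w^\theta\alpha\,(\gamma^{-\tau}+p_\tau).
\]
Since $\gamma^{-\tau}\le1/(2\alpha)$ and $w^{1-2\theta}\ge1$, we get $p_\tau\ge w^{1-2\theta}/(2\alpha)$. Finally, $w\le\alpha$.
\end{proof}

\subsection{Choice of Parameters}

Put $L=\ln r$ and $\theta=\sqrt{(\ln L)/L}$, so that $\epsilon_r=11\theta$. If $\mu=0$ or $\theta\ge1/11$, then (c) follows from $\alpha\ge r\ge b$. It is also immediate if $\alpha>r^{\mu+1}$. So assume
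\[
\mu\ge1,\qquad \theta<1/11,\qquad \alpha\le r^{\mu+1}.
\]
Since $r\ge3$, this forces $L>100$. We also have $1/\theta\le L$ and $r^\theta=L^{1/\theta}\ge L^{11}$.

Take $j=\lfloor\mu/L\rfloor$. Then $x\ge\mu/(2L)$ and $N\le2\mu r$, so $(r-1)x/N\ge1/(8L)$. We may therefore take $\rho=L^{-2}$. This gives $\rho^{1/\theta}=r^{-2\theta}$ and $\ln\gamma\ge\theta r^{-2\theta}/2$. Since $\ln(2\alpha)\le3\mu L$, the integer $\tau=\lceil\ln(2\alpha)/\ln\gamma\rceil$ satisfies
\[
\tau\le7\mu L^2r^{2\theta}\le\mu r^{3\theta}/32\le N/2,\qquad\text{and so}\qquad\frac{\tau}{N-\tau+1}\le\frac{r^{3\theta-1}}{16}.
\]
As $\mu+1-j\ge\mu/2+1$, Lemmas~\ref{lem:rare} and~\ref{lem:common} yield
\[
\frac{w}{2\alpha^{1+2\theta}}\ \le\ p_\tau\ \le\ \frac{w}{16}\cdot\frac rb\cdot r^{-(1-3\theta)(\mu+1-j)} .
\]
The factor $w$ cancels. Using $\alpha^{2\theta}\le r^{2\theta(\mu+1)}$ and $j\le\theta\mu$, we conclude that
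\[
\alpha\ \ge\ b\,r^{\mu-j-5\theta(\mu+1)}\ \ge\ b\,r^{(1-11\theta)\mu}.
\]
This proves Theorem~\ref{thm:main}(c).

\section{Codes for Small Values of $b$}\label{sec:smallb}

Apart from $\epsilon_r$ and a factor of at most $e^m$, parts (a) and (c) differ by the factor $r/b$. For systematic repair we can close this gap. For all-node repair we do not know whether it can be closed.

\begin{thm}
If $m\ge2$, then over every sufficiently large field there is a systematic-repair MSR code with $\alpha\le(2b+1)r^{m-1}$.
\end{thm}

The proof occupies the next two subsections.

\subsection{A Family of Size $r+1+c$}

Let $c\ge0$, and suppose that $h=2c+1\le r-1$. Put $N=r+1+c$, and let $C\subseteq\F^N$ be a Reed--Solomon code of dimension $h$. Define
\[
V=\F^N\wedge C\subseteq\Lambda^2\F^N,\qquad H_i=e_i\wedge C .
\]
Then $\dim V=\binom N2-\binom{N-h}2=rh$. Also $\dim H_i=h$, since $e_i\notin C$.

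Fix $i$. Extend a basis of $H_i$ to a basis of $V$ by $(r-1)h$ vectors taken from the other $H_j$. At most $h\le r-1$ of them come from any one $H_j$. List them in order of $j$, and deal them cyclically into $r-1$ groups. Each group then has the form $\{v_j:j\in J\}$, with $v_j\in H_j$, $|J|=h$ and $i\notin J$. Associate with it the linear map given by
\[
\Phi(y\wedge z)=\sum_{j\in J}(y_iz_j-y_jz_i)\,v_j .
\]
For $p\ne i$, this map sends $H_p$ into $\langle v_p\rangle$ if $p\in J$, and to zero otherwise. It sends $e_i\wedge z$ to $\sum_{j\in J}z_jv_j$. Since $C$ is MDS, $\Phi H_i$ is the span of the group. The $r-1$ maps obtained in this way, together with $I$, satisfy the definition of a family.

As in~\cite{WTB}, families in $V$ and $V'$ combine into a family in $V\otimes V'$, with subspaces $H_i\otimes V'$ and $V\otimes H'_j$. If $2b+1<r$, combine the case $c=b$ with $m-2$ copies of the case $c=0$. Otherwise, combine $m$ copies of the case $c=0$. In either case the dimension is at most $(2b+1)r^{m-1}$, and the size is at least $(m-1)(r+1)+b\ge k$.

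\subsection{From the Family to a Code}

We use generic coefficients, following~\cite{WTB,SAK}. Assign $k$ members of the family to the systematic nodes, and put $\Phi_{i,a}=I$ for the other nodes. Node $i$ stores a linear functional $c_i$ on $V$, subject to the parity checks
\[
\sum_{i=1}^n c_i\circ P_{i,u}=0,\qquad P_{i,u}=\sum_{a=0}^{r-1}z_{i,u,a}\Phi_{i,a},\qquad 0\le u<n-k,
\]
where the $z_{i,u,a}$ are scalars to be chosen.

Recovery from $n-k$ erasures requires a square linear system to be invertible. Its determinant is a nonzero polynomial in the $z_{i,u,a}$, as one sees by giving each erased node the block $I$ in a check of its own and zero elsewhere.

To repair a systematic node $i$, restrict all checks to $H_i$. For $p\ne i$, the term of node $p$ depends only on $c_p|_{H_i}$, which a helper sends using $\alpha/r$ symbols. The unknowns are $c_i$ and the restrictions belonging to the $n-k-r$ idle nodes, so the system is again square. It is invertible if we set $P_{i,u}=\Phi_{i,u}$ for $u<r$, give each idle node the block $I$ in a different one of the remaining checks, and set all other blocks to zero.

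All of the finitely many determinants are thus nonzero polynomials. Over a sufficiently large field they can be made nonzero simultaneously, which proves the theorem.

\end{document}
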